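\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hd}{h^\dagger}
\newcommand{\hnt}{\hat h}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{plain}
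\newtheorem{proposition}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{theorem}[df]{Theorem}
\newtheorem{corollary}[df]{Corollary}

\title[Na\"ive heights on arbitrary Jacobians]{Optimal bounds for na\"ive heights on the Jacobians of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmes showed that the na\"ive height on a hyperelliptic Jacobian exceeds the N\'eron--Tate height by at most a computable constant. We prove such a bound, in closed form, for every curve over every global field. For a curve of genus $g$ with plane equation $F(x,y)=0$ of degree $n$ in $y$, the constant is $(g+2-2/n)h(F)$, plus $(5g+3)\log(2g+2n)$ over number fields. The coefficient of $h(F)$ is best possible, and a term of order $g\log g$ is necessary. For each individual curve we also determine the best constant for non-special divisor classes, extending a theorem of Bruin on elliptic curves.
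\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Previous work on height differences}
Let $\hnt$ be the N\'eron--Tate height on a Jacobian, attached to twice the theta divisor. To list the points with $\hnt\le B$, one needs a na\"ive height whose small points can be listed, and an upper bound for that height in terms of $\hnt$. For elliptic curves there are many such bounds, for instance Silverman's \cite{Sil}, and Bruin \cite{Bru} found the best constant over $\overline\qq$. In genus 2, and for hyperelliptic curves of genus 3, they come from equations for the Kummer variety \cite{FS,MS,Sto}.

Holmes \cite{Hol} treated hyperelliptic curves of any genus with a rational Weierstrass point $\infty$, over $\qq$ or a global field of odd characteristic. His na\"ive height of $[D-d\infty]$ is the height of the $x$-coordinates of $D$, and his main result bounds it by $\hnt$ plus a computable constant. That constant requires a resolution of singularities at each bad place and an estimate for a Green's function; he notes that Merkl's theorem contributes about $4800g^2$ to it. Laga and Thorne \cite{LT} later constructed the Kummer embedding for $y^2=f(x)=x^{2g+1}+c_1x^{2g}+\dots+c_{2g+1}$. For $f\in\zz[x]$ they bound the Kummer height of a rational point, and hence Holmes's height, by
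\[
\hnt+\tfrac16g(7g+5)\log\operatorname{Ht}(f)+O_g(1),\qquad \operatorname{Ht}(f)=\max\abs{c_i}^{1/i}.
\]

Less is known for other curves. R\'emond \cite{Rem} bounds the theta height of the Jacobian in terms of an equation of the curve, and David and Philippon \cite{DP} compare $\hnt$ with the height in a theta embedding. The resulting constants grow at least exponentially with $g$. Edixhoven and de Jong \cite{EdJ} used the arithmetic Riemann--Roch theorem to bound the heights of divisors representing torsion points on modular Jacobians, and Javanpeykar \cite{Jav} bounded Arakelov invariants polynomially in the Belyi degree. Our use of Riemann--Roch follows \cite{EdJ}.

\subsection{A na\"ive height on every Jacobian}
Let $K$ be a global field of any characteristic. Let $C/K$ be a smooth, projective, geometrically connected curve of genus $g\ge1$, with Jacobian $J$ and canonical class $K_C$. Fix a separable map $x\colon C\to\pp^1$ of degree $n$, with polar divisor $H$. Choose $y$ with $K(C)=K(x,y)$, and let $F\in K[X,T]$ be irreducible with $F(x,y)=0$. The plane curve $F=0$ may have arbitrary singularities. We write $h(F)$ for the height of $F$, formed with the Mahler measure (Definition~\ref{df:heights}). If $F$ has coefficients in $\zz$, it is at most the logarithm of their Euclidean norm.

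For a divisor $D=\sum a_PP$ and an effective divisor class $L$ over $\overline K$, put
\[
\hd(D)=\sum a_P\,h(x(P)),\qquad \hd(L)=\inf_{D\in\abs L}\hd(D).
\]
Every class of degree $g$ is effective, and the \emph{non-special} ones contain exactly one effective divisor. We identify classes of degree $d$ with elements of $J(\overline K)\otimes\qq$ by subtracting
\[
\xi_d=\tfrac12K_C+\tfrac{d-g+1}{n}H .
\]
Finally, let $\ell=\log(2g+2n)$ if $K$ is a number field, and $\ell=0$ otherwise.

\begin{theorem}\label{thm:main}
Every divisor class $L$ of degree $g$ on $C_{\overline K}$ satisfies
\[
\frac2n\,\hd(L)\le\hnt(L-\xi_g)+\Bigl(g+2-\frac2n\Bigr)h(F)+(5g+3)\ell .
\]
\end{theorem}

Let $c(C,x)$ be the supremum of $\frac2n\hd(L)-\hnt(L-\xi_g)$ over the non-special classes $L$ of degree $g$ on $C_{\overline K}$. Theorem~\ref{thm:exact} gives an exact formula for $c(C,x)$, valid for every $C$ and $x$. It shows that each term of Theorem~\ref{thm:main} is sharp, in the following sense.

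\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For no pair $(C,x)$ can the factor $2/n$ on the left be increased, whatever constant is put on the right.
\item[(b)] Let $m,n\ge2$. Over some finite extension of any given global field there are smooth curves $F=0$ of bidegree $(m,n)$ in $\pp^1\times\pp^1$ with $h(F)\to\infty$ and
\[
c(C,x)=(g+2-2/n)\,h(F)+O(1).
\]
In positive characteristic the error term is zero.
\item[(c)] The curve $y^2=x^{2g+2}-x-1$ over $\qq$ has $h(F)\le\log2$ and $c(C,x)\ge\frac{g+1}8\log(2g+2)$.
\end{enumerate}
\end{theorem}

\subsection{Relation to the hyperelliptic na\"ive height}
Suppose that $\operatorname{char}K\ne2$ and that $C$ is $y^2=f(x)$ with $\deg f=2g+1$. Then $\xi_d=d\infty$. If $p=[D-d\infty]$ with $D$ reduced, then $\hd(p+g\infty)=\hd(D)$. This is Holmes's height $h^\heartsuit(p)$, except that he first discards the Weierstrass points in $D$, which can only lower it. His final height differs from $h^\heartsuit$ by at most $g\log2$, and not at all in positive characteristic. A variant of Theorem~\ref{thm:main} (Corollary~\ref{cor:branch}) gives
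\begin{equation}\label{eq:hyp}
\hd(D)\le\hnt(p)+\tfrac{g+1}2\,h(f)+(5g+3)\ell\qquad\text{for all }p\in J(\overline K).
\end{equation}
For the three curves over $\mathbb F_p(t)$ worked out in \cite{Hol}, the constants obtained there are $86\log3$, $417\log5$ and $5790\log101$. We replace each by $\frac12\log p$. Corollary~\ref{cor:search} gives the resulting search region for points of bounded height on any Jacobian.

\subsection{Some open problems}
Our optimality statements concern points over $\overline K$; the best constant for $K$-rational points may be smaller. We also do not determine the best coefficient of $g\log g$. For $n=2$, Theorems~\ref{thm:main} and~\ref{thm:sharp} place it between $1/8$ and $5$.

\section{Outline}

We apply the arithmetic Riemann--Roch theorem to an extension of $L$ to a semistable model. This gives an identity (Proposition~\ref{prop:identity}) for $\hnt(L-\xi_d)$. By Lemma~\ref{lem:round}, the extension can be chosen so that every non-Archimedean term has the favourable sign. The Archimedean term involves the theta function, whose maximum is unbounded as the curve degenerates. Proposition~\ref{prop:theta} shows that this growth is always compensated by growth in the norms of the holomorphic differentials. Lemma~\ref{lem:small} finds a divisor of small height in a linear system, which takes care of the special classes. Section~\ref{sec:refined} bounds the remaining invariants in terms of $F$. In Section~\ref{sec:best} we show that all the local terms can be made nearly extremal at once, and Section~\ref{sec:examples} contains the examples.

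\subsection{Setup and notation}

\begin{df}\label{df:heights}
Let $K_0=\qq$ if $K$ is a number field; otherwise let $K_0$ be the given function field. We freely replace $K$ by finite extensions, keeping $K_0$ fixed. Let $\BB$ be the spectrum of the ring of integers of $K$, or the complete regular curve with function field $K$. Let $M^0$ be its set of closed points and $M^\infty$ the set of embeddings $K\to\CC$. Their weights are
\[
w_v=\frac{\log\#k(v)}{[K:K_0]}\quad(v\in M^0),\qquad w_\sigma=\frac1{[K:\qq]}\quad(\sigma\in M^\infty).
\]
Sums over $v$ run over $M^0$, and sums over $\sigma$ run over $M^\infty$. Global degrees, intersection numbers and heights are formed with these weights.

For a non-zero polynomial $G$ over $K$, let $m_v(G)$ be minus the least order at $v$ of a coefficient. Let $m_\sigma(G)$ be the mean of $\log\abs{\sigma G}$ over the unit torus. Put $h(G)=\sum w_vm_v(G)+\sum w_\sigma m_\sigma(G)$, and on $\pp^1$ put $h(\alpha)=h(X-\alpha)$ and $h(\infty)=0$.
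\end{df}

The height $h(G)$ is additive in products. It is non-negative, by the product formula applied to the lexicographically leading coefficient.

Apply \cite[Theorem 2.3]{Liu} to the closure of the graph of $x$, and desingularise. After extending $K$, we obtain a regular semistable model $\pi\colon\cc\to\BB$, not necessarily minimal, on which $x$ extends to a morphism to $\pp^1_\BB$. We may assume that the components of the fibres are smooth and geometrically irreducible, and that the nodes are rational. Let $\omega$ be the relative dualising sheaf. When we extend $K$ further, we replace $\cc$ by the minimal desingularisation of its base change. Then $\omega$ pulls back to $\omega$, and none of the global invariants defined below changes.

\begin{df}
For a component $Y$ of the fibre $\cc_v$, let $n_Y\ge0$ be the degree of $x|_Y$, and put $\nu_v=\sum_Y\frac{n_Y}nY$. For $\sigma\in M^\infty$, let $\nu_\sigma$ be $1/n$ times the pull-back under $x$ of the uniform probability measure on the unit circle. Let $\HH=x^*\oo(1)$, with the metrics that define the Weil height on $\pp^1$.
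\end{df}

The curvature of $\HH$ is $n\nu_\sigma$. So if $s$ is a non-zero rational section of a metrised line bundle $\LL$, with divisor $D$ on $C$, then
\begin{equation}\label{eq:LH}
\frac{\LL\cdot\HH}n=\frac{\hd(D)}n+\sum_vw_v\sum_{Y\subset\cc_v}\frac{n_Y}n\ord_Y(s)-\sum_\sigma w_\sigma\int\log\norm s\,d\nu_\sigma .
\end{equation}
In particular $\HH^2=0$. We write tensor products of line bundles additively.

\begin{df}
Let $R=\dv(dx)+2H$ be the ramification divisor of $x$ on $C$. Let $e_Y$ be the order along $Y$ of $dx$, as a rational section of $\omega$. Put
\[
\beta=\frac{\hd(R)}n+\sum_vw_v\sum_{Y\subset\cc_v}\frac{n_Y}ne_Y .
\]
\end{df}
We have $e_Y\ge0$ whenever $n_Y>0$, so $\beta\ge0$.

\section{Non-Archimedean results}

Fix $v\in M^0$. Let $\Gamma$ be the dual graph of $\cc_v$, with edges of length 1, and let $\delta_v$ be its number of edges.

\subsection{The vertical correction term}
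For a real divisor $Z$ of degree zero on the metric graph $\Gamma$, let $\EE(Z)=\int_\Gamma(\phi')^2$, where $\phi$ is piecewise linear with Laplacian $Z$. For a $\qq$-line bundle $\MM$ on $\cc$ of generic degree zero, let $\EE_v(\MM)$ be $\EE$ of its multidegree. Equivalently, if $\MM+\sum\phi_YY$ has degree zero on every component of $\cc_v$, then
\[
\EE_v(\MM)=\sum_{\text{edges }YY'}(\phi_Y-\phi_{Y'})^2,
\]
which is minus the local self-intersection of $\sum\phi_YY$.

\begin{lemma}\label{lem:round}
There is a divisor $V$ supported on $\cc_v$, with integer coefficients, such that $\EE_v(\MM+V)\le\delta_v/4$.
\end{lemma}
\begin{proof}
Take $V=\sum\lfloor\phi_Y+t\rfloor Y$ with $t$ uniformly distributed in $[0,1]$. For an edge $YY'$, the integer $\lfloor\phi_Y+t\rfloor-\lfloor\phi_{Y'}+t\rfloor$ has mean $\phi_Y-\phi_{Y'}$ and takes at most two consecutive values. Its variance is therefore at most $1/4$. The mean of $\EE_v(\MM+V)$ is the sum of these variances.
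\end{proof}

\subsection{Break divisors}
This subsection is needed only for the optimality statements. A \emph{break divisor} on $\Gamma$ is obtained by choosing a spanning tree and one point on each closed edge outside the tree. Let $g_Y$ be the genus of $Y$, and let $K_\Gamma=\sum(\operatorname{val}(Y)-2)Y$.

\begin{df}\label{df:eps}
For a break divisor $W$, put $\epsilon_v(W)=\delta_v/4-\EE(W-\frac12K_\Gamma-\nu_v)$. Let $\epsilon_v$ be the minimum of $\epsilon_v(W)$ over all $W$.
\end{df}

If $\cc_v$ is smooth, then $\epsilon_v=0$. An extension of ramification index $e$ stretches $\Gamma$ by the factor $e$, and so multiplies $\epsilon_v$ by $e$.

Call $W$ \emph{interior} if it is a sum of distinct vertices of valence 2 and genus 0, whose removal from $\Gamma$ leaves no cycle. Any break divisor can be approximated by one consisting of rational points in the interiors of edges, and this becomes interior after a ramified extension. An effective divisor $D$ over $\overline{K_v}$ is \emph{adapted} to an interior $W$ if it specialises to smooth points of $\cc_v$ as follows: one point on each component in $W$, and a non-special divisor of degree $g_Y$ on each other component $Y$. This condition is preserved when $K$ is extended.

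\begin{lemma}\label{lem:break}
\leavevmode
\begin{enumerate}
\item[(a)] Any line bundle on $\cc$ of generic degree $g$ can be twisted by a divisor supported on $\cc_v$ to have multidegree $W+\sum g_YY$, with $W$ a break divisor.
\item[(b)] If $\LL$ has this multidegree, then $\delta_v/4-\EE_v(\LL-\frac12\omega-\frac1n\HH)=\epsilon_v(W)$.
\item[(c)] If $D$ is defined over $K$ and adapted to $W$, then $R^1\pi_*\oo(\overline D)$ vanishes at $v$. In particular $D$ is non-special.
\end{enumerate}
\end{lemma}
\begin{proof}
On a finite graph, every divisor of degree equal to the first Betti number is linearly equivalent to a break divisor supported on the vertices \cite[Theorem 1.3]{ABKS}. This gives (a). Part (b) holds because $\omega$ has multidegree $K_\Gamma+2\sum g_YY$.

For (c), by duality it suffices to show that every section $\eta$ of $\omega(-\overline D)$ on $\cc_v$ is zero. On a component in $W$ this bundle has degree $-1$, so $\eta$ vanishes there. The residues of $\eta$ at the nodes thus form a cycle on $\Gamma$ that avoids $W$, so they are all zero. On each remaining component, $\eta$ is then a regular differential vanishing on a non-special divisor, and so is zero.
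\end{proof}

\subsection{Comparison of the semistable model and the plane model}
Let $\Delta_F\in K[X]$ be the discriminant of $F$ with respect to $T$. For $\eta\in H^0(C,\Omega^1)$, define
\[
A_\eta(x,T)=\operatorname{Tr}_{K(C)/K(x)}\Bigl(\frac\eta{dx}\cdot\frac{F(x,T)}{T-y}\Bigr)\in K(x)[T].
\]
The linear map $\eta\mapsto A_\eta$ is injective, since $A_\eta(x,y)=F_T(x,y)\,\eta/dx$.

\begin{lemma}\label{lem:plane}
\leavevmode
\begin{enumerate}
\item[(a)] We have $\hd(R)\le h(\Delta_F)$ and $\sum_Yn_Ye_Y\le(2n-2)m_v(F)-m_v(\Delta_F)$.
\item[(b)] We have $A_\eta\in K[X,T]$. If $\eta\neq0$ lies in $(\pi_*\omega)_v$, then $m_v(A_\eta)\le m_v(F)$.
\item[(c)] If $n_Y>0$, then $e_Y\le\max_{1\le j\le n}\ord_v(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale $F$ so that $m_v(F)=0$. Let $\oo$ be either $K[x]$ or the ring of the Gauss valuation of $K(x)$ at $v$, and let $\oo'$ be its integral closure in $K(C)$. In the first case the different of $\oo'/\oo$ is the part of $R$ away from $H$. In the second case $\oo'$ is the semilocal ring of $\cc$ at the components with $n_Y>0$. Its different has order $e_Y$ along $Y$, so its discriminant has order $\sum n_Ye_Y$.

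By Gauss's lemma, $F(x,T)/(T-y)\in\oo'[T]$. Its coefficients of $T^{n-2},\dots,T^0$ are polynomials in $y$ of degrees $1,\dots,n-1$, each with the same leading coefficient as $F$. Together with $1$, they span a sublattice of $\oo'$ of discriminant $\Delta_F$. So the discriminant of $\oo'/\oo$ divides $\Delta_F$, which gives both parts of (a). In (b), $\eta/dx$ lies in the inverse different, so $A_\eta\in\oo[T]$.

Part (c) is a form of Lenstra's bound on the different, used in \cite{Jav}. Let $z$ be a formal parameter at a general geometric point of $Y$, and write $x=\sum a_jz^j$ with $a_j$ integral. Some $a_j$ with $1\le j\le n_Y$ is a unit, and $e_Y=\min_j\ord_v(ja_j)$.
\end{proof}

\section{Archimedean results}

Fix $\sigma\in M^\infty$, regard $C$ as a Riemann surface, and write $\nu=\nu_\sigma$.

\subsection{The Green's function and the Faltings metric}
We use the normalisations of \cite{Fal}. Holomorphic differentials carry the norm $\norm\eta_2^2=\frac i2\int\eta\wedge\bar\eta$. Let $\mu$ be the Arakelov form and $\gr$ the logarithmic Green's function, so that $\int\gr(P,\cdot)\mu=0$. The Arakelov metric on $\omega$ is given by
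\[
\log\norm{dz}(P)=\lim_{Q\to P}\bigl(\log\abs{z(P)-z(Q)}-\gr(P,Q)\bigr).
\]
A metric is \emph{admissible} if its curvature is a multiple of $\mu$. Let $\delta_\sigma$ be Faltings's delta invariant. For a period matrix $\tau$, the formula
\[
\norm\theta^2(z)=(\det\im\tau)^{1/2}e^{-2\pi\,{}^t(\im z)(\im\tau)^{-1}\im z}\abs{\theta(z,\tau)}^2
\]
defines a function on $\Pic^{g-1}(C)$.

\begin{df}\label{df:arch}
Put $\vartheta=\log((2\pi)^g\norm\theta^2)$ and $u(P)=\int\gr(P,Q)\,d\nu(Q)$. Define
\[
\vartheta_\sigma=\max\vartheta,\qquad I_\sigma=-\int u\,d\nu,\qquad
\epsilon_\sigma=-\sup_L\int\vartheta(L-P)\,d\nu(P),
\]
where $L$ runs over the non-special classes of degree $g$.
\end{df}

The function $u$ is continuous, because $\nu$ has continuous local potentials. For any signed measure $\gamma$ of mass zero with continuous potentials, $\iint\gr\,d\gamma\,d\gamma$ is a negative multiple of a Dirichlet integral, and so is at most $0$. Taking $\gamma=\nu-\mu$ shows that $I_\sigma\ge0$.

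For linearly independent sections $s_1,\dots,s_j$ of an admissible line bundle, define
\[
\log N(s_1\wedge\dots\wedge s_j)=\int_{C^j}\log\norm{\det(s_i(P_l))}\,d\nu^j ,
\]
with $N=1$ when $j=0$. The integral converges: pushing forward to $(\pp^1)^j$ reduces this to the convergence of the Mahler measure of a non-zero polynomial.

For admissible $L$, Faltings \cite{Fal} metrises $\det R\Gamma(L)=\det H^0(L)\otimes\det H^0(\omega-L)$ in such a way that $\det R\Gamma(L)\cong\det R\Gamma(L-P)\otimes L|_P$ is an isometry. If $L$ has no cohomology, the canonical generator has norm $e^{-\delta_\sigma/8}/\norm\theta(L)$.

\begin{lemma}\label{lem:faltings}
Let $a=h^0(L)$ and $b=h^1(L)$. Let $s$ and $s'$ generate $\det H^0(L)$ and $\det H^0(\omega-L)$. Then
\begin{multline*}
2\log\frac{N(s)N(s')}{\norm{s\otimes s'}}=\int\vartheta\Bigl(L-\sum_{i=1}^aP_i+\sum_{j=1}^bQ_j\Bigr)d\nu^{a+b}\\
+\frac{\delta_\sigma}4-g\log2\pi-\bigl((a-b)^2-a-b\bigr)I_\sigma .
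\end{multline*}
\end{lemma}
\begin{proof}
Write $s=\bigwedge s_i$ and $s'=\bigwedge s_j'$. Outside a proper Zariski closed subset of $C^{a+b}$, which has measure zero, $L'=L-\sum P_i+\sum Q_j$ has no cohomology. Remove the $P_i$ one at a time, and then add the $Q_j$ one at a time, using the adjunction isometry $(\omega+Q)|_Q\cong\CC$. This gives
\begin{multline}\label{eq:fay}
\log\frac{\norm{\det s_i(P_l)}\,\norm{\det s'_j(Q_l)}}{\norm{s\otimes s'}}=\log\norm\theta(L')+\frac{\delta_\sigma}8\\
+\sum_{i<l}\gr(P_i,P_l)+\sum_{j<l}\gr(Q_j,Q_l)-\sum_{i,j}\gr(P_i,Q_j).
\end{multline}
Now integrate, noting that $2\bigl(\binom a2+\binom b2-ab\bigr)=(a-b)^2-a-b$.
\end{proof}

\subsection{An estimate for the Green's function}
Let $S\subset\CC$ be the set of finite branch points of $x$. It has at most $2g+2n-2$ elements.

\begin{lemma}\label{lem:dist}
If $S'\subset\CC$ has at most $k$ elements, where $k\ge2$, then the mean of $\log^+(1/\dist(t,S'))$ over the unit circle is at most $\log(ek/2)$.
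\end{lemma}
\begin{proof}
A disc of radius $\rho<1$ meets the unit circle in a set of measure at most $(\arcsin\rho)/\pi\le\rho/2$. So the mean is at most $\int_0^\infty\min(1,ke^{-r}/2)\,dr=\log(ek/2)$.
\end{proof}

\begin{lemma}\label{lem:green}
We have $I_\sigma-\int\log\norm{dx}\,d\nu\le2\ell$.
\end{lemma}
\begin{proof}
We use the energy argument behind Lavrentiev's inequality for disjoint domains. Let $x(P)$ and $x(Q)$ be distinct points of $\CC\setminus S$, and put
\[
\rho(P,Q)=\tfrac12\min\bigl(1,\dist(x(P),S\cup\{x(Q)\})\bigr).
\]
The discs of radius $\rho(P,Q)$ about $x(P)$ and $\rho(Q,P)$ about $x(Q)$ lift to disjoint discs about $P$ and $Q$. Let $\gamma$ be the difference of the uniform probability measures on concentric circles in these discs, of smaller radii $\rho_1$ and $\rho_2$.

Choose a potential $\psi$ for $\mu$ on the two discs, so that $\gr(P',Q')+\psi(P')+\psi(Q')$ is harmonic in each variable off the diagonal. Adding the terms in $\psi$ does not change the integral against $\gamma\otimes\gamma$. The mean value property therefore gives
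\[
0\ge\iint\gr\,d\gamma\,d\gamma=\log(\rho_1\rho_2)-\log\norm{dx}(P)-\log\norm{dx}(Q)-2\gr(P,Q).
\]
Let $\rho_1\to\rho(P,Q)$ and $\rho_2\to\rho(Q,P)$, and integrate against $\nu\otimes\nu$. By Lemma~\ref{lem:dist},
\[
I_\sigma-\int\log\norm{dx}\,d\nu\le-\iint\log\rho\,d\nu\,d\nu\le1+\log(2g+2n-1)\le2\ell.\qedhere
\]
\end{proof}

\subsection{An estimate for the theta function}
A \emph{unit chart} at $P$ is an isomorphism $z$ from a neighbourhood of $P$ onto the open unit disc, with $z(P)=0$. The aim of this subsection is the following bound, which is uniform over all Riemann surfaces of genus $g$.

\begin{proposition}\label{prop:theta}
Let $\eta_1,\dots,\eta_g$ be an orthonormal basis of $H^0(C,\Omega^1)$, and let $z_j$ be a unit chart at $P_j$ for $1\le j\le g$. Then
\[
\vartheta_\sigma+\log\abs{\det\Bigl(\frac{\eta_i}{dz_j}(P_j)\Bigr)}\le g\log\bigl(15g(g+2)\bigr).
\]
\end{proposition}

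The proof follows two lemmas. Let $\Lambda$ be the lattice of holomorphic differentials whose real parts have integer periods. For $\alpha,\alpha'\in\Lambda$ we have $\im\langle\alpha,\alpha'\rangle=\int\re\alpha\wedge\re\alpha'\in\zz$. This form is unimodular, so $\Lambda$ has covolume 1. By Poincar\'e duality, $\Lambda$ is isometric to $\zz^g+\tau\zz^g$ with the squared norm ${}^t\bar z(\im\tau)^{-1}z$. The first lemma is classical.

\begin{lemma}\label{lem:fourier}
We have $\norm\theta^2\le2^{-g/2}\sum_{\alpha\in\Lambda}e^{-\pi\norm\alpha_2^2/2}$.
\end{lemma}
\begin{proof}
Write $\tau[q]={}^tq\tau q$. For $p,q\in\rr^g$,
\[
\norm\theta^2(p+\tau q)=(\det\im\tau)^{1/2}\Bigl\lvert\sum_{k\in\zz^g}e^{\pi i\tau[k+q]+2\pi i\,{}^tkp}\Bigr\rvert^2 .
\]
Unfolding, the Fourier coefficient of this function of $(p,q)$ at $(j,l)\in\zz^g\times\zz^g$ is
\[
(\det\im\tau)^{1/2}\int_{\rr^g}e^{\pi i\tau[q+j]-\pi i\bar\tau[q]-2\pi i\,{}^tlq}\,dq .
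\]
This Gaussian integral has absolute value $2^{-g/2}e^{-\pi\norm\alpha_2^2/2}$, where $\alpha$ corresponds to $\tau j-l$.
\end{proof}

So $\norm\theta$ is large only if $\Lambda$ has short vectors. The next lemma shows that a short vector is much smaller in a unit chart than its norm would suggest.

\begin{lemma}\label{lem:bloch}
Let $z$ be a unit chart at $P$. Every holomorphic differential $\eta$ satisfies $\abs{(\eta/dz)(P)}\le\norm\eta_2/\sqrt\pi$. Every $\alpha\in\Lambda$ satisfies $\abs{(\alpha/dz)(P)}\le\frac2{\sqrt3}\norm\alpha_2^2$.
\end{lemma}
\begin{proof}
The first claim is the mean value inequality. For the second, let $\alpha\ne0$ and consider the map $\re\int\alpha\colon C\to\rr/\zz$. The length of a regular fibre in the flat metric $\abs\alpha$ is the integral of $\im\alpha$ over it. By Stokes's theorem this length is the same for all regular fibres. By Fubini's theorem it equals $\int\re\alpha\wedge\im\alpha=\norm\alpha_2^2$.

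Let $\rho<\frac{\sqrt3}4\abs{(\alpha/dz)(P)}$. By Bloch's theorem with Ahlfors's constant \cite{Ahl}, a primitive of $\alpha$ maps some open subset of the chart bijectively onto a disc of radius $\rho$. The vertical chords of this disc are embedded arcs in fibres, and all but finitely many fibres are regular. Hence $2\rho\le\norm\alpha_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Let $r_1\le\dots\le r_{2g}$ be the successive minima of $\Lambda$, attained by independent vectors $\alpha_1,\dots,\alpha_{2g}$. Let $k$ be the number of $r_i$ less than 1. Let $\Lambda_i$ be the intersection of $\Lambda$ with the real span of $\alpha_1,\dots,\alpha_i$, and put $b_i=\operatorname{covol}\Lambda_i/\operatorname{covol}\Lambda_{i-1}$. Then $b_i\le r_i$ and $\prod b_i=1$.

For every real $t$ we have $\sum_{j\in\zz}e^{-\pi(b_ij+t)^2/2}\le1+\sqrt2/b_i$. Summing one coordinate at a time in a basis adapted to the $\Lambda_i$, we get
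\begin{equation}\label{eq:gauss}
\sum_{\alpha\in\Lambda}e^{-\pi\norm\alpha_2^2/2}\le\prod_i\Bigl(1+\frac{\sqrt2}{b_i}\Bigr)=\prod_i(b_i+\sqrt2)\le(1+\sqrt2)^{2g}\prod_{i>k}r_i .
\end{equation}

For $i,j\le k$, the integer $\im\langle\alpha_i,\alpha_j\rangle$ has absolute value less than 1, so it is zero. Thus the Hermitian Gram matrix of $\alpha_1,\dots,\alpha_k$ is real, and these vectors are independent over $\CC$. Complete them to a basis of $H^0(C,\Omega^1)$ by an orthonormal basis of their orthogonal complement.

Recall Minkowski's second theorem: in rank $j$, the product of the successive minima is at most $\gamma_j^{j/2}$ times the covolume, where Hermite's constant satisfies $\gamma_j\le\min(j,1+j/4)$. So the determinant of our basis with respect to $(\eta_i)$ has absolute value at least
\[
\operatorname{covol}\Lambda_k\ge g^{-g/2}\prod_{i\le k}r_i .
\]
By Lemma~\ref{lem:bloch} and Hadamard's inequality, the matrix of values of our basis in the charts $z_j$ has determinant at most $g^{g/2}(2/\sqrt3)^g\prod_{i\le k}r_i^2$ in absolute value. Dividing, we find
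\begin{equation}\label{eq:had}
\abs{\det\Bigl(\frac{\eta_i}{dz_j}(P_j)\Bigr)}\le\Bigl(\frac{2g}{\sqrt3}\Bigr)^g\prod_{i\le k}r_i .
\end{equation}
Multiply \eqref{eq:gauss} and \eqref{eq:had}, and use Lemma~\ref{lem:fourier} and $\prod_{i\le2g}r_i\le(1+g/2)^g$. The result follows, since $2\pi\cdot2^{-1/2}(1+\sqrt2)^2\cdot2/\sqrt3<30$.
\end{proof}

\begin{corollary}\label{cor:theta}
For an orthonormal basis $\eta_1,\dots,\eta_g$, we have
\begin{align*}
\vartheta_\sigma+\int\log\abs{\det\bigl((\eta_i/dx)(P_j)\bigr)}d\nu^g&\le4g\ell,\\
\vartheta_\sigma+m_\sigma\bigl(\det(A_{\eta_i}(X_j,T_j))\bigr)&\le g\,m_\sigma(F)+5g\ell .
\end{align*}
\end{corollary}
\begin{proof}
If $t_j=x(P_j)\in\CC\setminus S$, then $(x-t_j)/\min(1,\dist(t_j,S))$ is a unit chart at $P_j$. Hence
\begin{equation}\label{eq:pointwise}
\vartheta_\sigma+\log\abs{\det\Bigl(\frac{\eta_i}{dx}(P_j)\Bigr)}\le g\log(15g(g+2))+\sum_j\log^+\frac1{\dist(t_j,S)} .
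\end{equation}
By Lemma~\ref{lem:dist}, the right side has mean at most $g\log c$ on the torus, where $c=15e\,g(g+2)(g+n-1)$. As $g+n\ge3$, we have $c\le41(g+n)^3\le(2g+2n)^4$. This proves the first inequality.

For almost all $(t_j,t_j')$, multilinearity in the columns gives
\[
\det(A_{\eta_i}(t_j,t'_j))=\prod_jF(t_j,t_j')\sum_{x(P_j)=t_j}\frac{\det((\eta_i/dx)(P_j))}{\prod_j(t'_j-y(P_j))}.
\]
The sum has $n^g$ terms. Bound the numerators by \eqref{eq:pointwise}, and apply Lemma~\ref{lem:dist} in the variable $t'_j$ to the set $y(x^{-1}(t_j))$. This gives the second inequality with $g\log(c\,en^2/2)$ in place of $5g\ell$. Finally $(g+1)n\le(g+n)^2/2$, so $c\,en^2/2\le14(g+n)^5\le(2g+2n)^5$.
\end{proof}

\section{The first height comparison}

Give $\omega$ the Arakelov metrics. Let $\lambda$ be the degree of $\det\pi_*\omega$ for the norms $\norm\cdot_2$; this is the stable Faltings height of $J$. Put
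\[
\lambda^+=\lambda+\sum_\sigma w_\sigma\vartheta_\sigma,\qquad I=\sum_\sigma w_\sigma I_\sigma,\qquad\kappa=\frac{\omega\cdot\HH}n+I .
\]
The aim of this section is the following inequality.

\begin{theorem}\label{thm:first}
Let $L$ be a divisor class of any degree $d$ on $C_{\overline K}$, with $a=h^0(L)$ and $b=h^1(L)$. Then
\[
\frac2n\bigl(a\,\hd(L)+b\,\hd(K_C-L)\bigr)\le\hnt(L-\xi_d)+\lambda^++(a+b)\kappa,
\]
where a term with coefficient zero is omitted.
\end{theorem}

Extend $K$ so that $L$ is a line bundle on $C$, and let $\LL$ be an extension of $L$ to $\cc$ with admissible metrics. Write $\deg_N\pi_*\LL$ for the degree of $\det\pi_*\LL$ with the norms $N$, and set
\[
q(\LL)=\frac an\,\LL\cdot\HH-\deg_N\pi_*\LL .
\]

\begin{lemma}\label{lem:small}
If $a\ge1$, then $q(\LL)\ge\frac an\hd(L)$. Equality holds if $a=1$ and $\LL=\oo(\overline D)$ with $D$ effective.
\end{lemma}
\begin{proof}
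In the last case the section $1$ generates $\pi_*\LL$, and equality follows from \eqref{eq:LH}.

In general, let $\pp(\VV)$ be the bundle of lines in $\VV=\pi_*\LL$. At each $\sigma$, the function $s\mapsto N(s)$ is a metric on $\oo(-1)$. It is continuous, because
\[
\log N(s)=\log\norm s(P)-\gr(\dv s,P)+u(\dv s)
\]
for any $P$ with $s(P)\ne0$. The dual metric on $\oo(1)$ has curvature $\int[\Pi_P]\,d\nu(P)$, where $\Pi_P$ is the hyperplane of sections vanishing at $P$. In particular it is semipositive. Let $h_N$ be the associated height on $\pp(\VV)(\overline K)$.

For $Y\subset\cc_v$, the order of a section $s$ along $Y$ is at least its order at $v$ as a section of $\VV$. So \eqref{eq:LH}, applied over a field of definition of $s$, gives
\[
\tfrac1n\hd(\dv s)\le\tfrac1n\LL\cdot\HH+h_N([s]).
\]
The top self-intersection of $\oo(1)$ satisfies $\oo(1)^a\ge a\inf h_N$. Over number fields this is part of Zhang's theorem on successive minima \cite[Theorem 1.10]{Zha}. Over function fields it is Kleiman's theorem that a nef class has non-negative top self-intersection. It remains to prove that $\oo(1)^a=-\deg_N\VV$.

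Choose a basis $s_1,\dots,s_a$ of $H^0(L)$, and let $\VV_j\subset\VV$ be the saturation of the span of $s_1,\dots,s_j$. We show by induction that $\oo(1)^j\cdot\pp(\VV_j)=-\deg_N\VV_j$. This is clear for $j=1$. The coefficient $\phi$ of $s_j$ is a rational section of $\oo(1)$ on $\pp(\VV_j)$. Its divisor is $\pp(\VV_{j-1})$ plus a sum of fibres, and these fibres give the non-Archimedean part of $\deg_N\VV_{j-1}-\deg_N\VV_j$. The induction formula for heights holds for continuous semipositive metrics \cite{CT}, so it suffices to check at each $\sigma$ that
\begin{equation}\label{eq:crofton}
-\int_{\pp(\VV_j)}\log\norm\phi\;c_1(\oo(1))^{j-1}=\log\frac{N(s_1\wedge\dots\wedge s_j)}{N(s_1\wedge\dots\wedge s_{j-1})} .
\end{equation}
Since $\nu$ has no atoms, any given linear subspace meets $\Pi_P$ properly for almost all $P$. By the Poincar\'e--Lelong formula and Fubini's theorem, $c_1(\oo(1))^{j-1}$ is therefore the image of $\nu^{j-1}$ under
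\[
(P_1,\dots,P_{j-1})\mapsto\pp(\VV_j)\cap\Pi_{P_1}\cap\dots\cap\Pi_{P_{j-1}}.
\]
This point is represented by the section $P_j\mapsto\det(s_i(P_l))_{i,l\le j}$, on which $\phi$ takes the value $\det(s_i(P_l))_{i,l<j}$. Integrating gives \eqref{eq:crofton}.
\end{proof}

Put $k=a-b=d-g+1$ and $\MM=\LL-\frac12\omega-\frac kn\HH$. Let $t_v$ be the length at $v$ of the torsion of $R^1\pi_*\LL$.

\begin{proposition}\label{prop:identity}
We have
\begin{multline*}
\hnt(L-\xi_d)+\lambda+(a+b)\kappa=2q(\LL)+2q(\omega-\LL)
+\sum_vw_v\Bigl(\frac{\delta_v}4-\EE_v(\MM)+2t_v\Bigr)\\
-\sum_\sigma w_\sigma\int\vartheta\Bigl(L-\sum_{i=1}^aP_i+\sum_{j=1}^bQ_j\Bigr)d\nu_\sigma^{a+b}.
\end{multline*}
\end{proposition}
\begin{proof}
Multiplying the metrics of $\HH$ by $e^{nu}$ gives an admissible bundle $\HH'$. As $\int u\,\mu=0$, the bundles $\HH$ and $\HH'$ have the same intersection with any admissible bundle. In particular $\HH'^2=\HH'\cdot\HH=n^2I$. Let $\MM'=\LL-\frac12\omega-\frac kn\HH'$, and let $\chi$ be the degree of $\det R\pi_*\LL$ with the Faltings metrics. We use three standard formulae:
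\begin{align*}
\hnt(L-\xi_d)&=-\MM'^2-\sum w_v\EE_v(\MM),\\
2\chi&=\LL\cdot(\LL-\omega)+2\lambda,\\
12\lambda&=\omega^2+\sum w_v\delta_v+\sum w_\sigma(\delta_\sigma-4g\log2\pi).
\end{align*}
These are the Faltings--Hriljac formula \cite{Fal,Hri}, the Riemann--Roch theorem \cite{Fal}, and the Noether formula \cite{Fal,MB1}. Over function fields they are classical. The last one holds on our non-minimal model, since blowing up a smooth point of a fibre lowers $\omega^2$ by as much as it raises $\sum w_v\delta_v$. Expanding the square, we obtain
\begin{equation}\label{eq:square}
\begin{split}
-\MM'^2={}&-2\chi-\lambda+\frac kn(2\LL-\omega)\cdot\HH-k^2I\\
&+\sum w_v\frac{\delta_v}4+\sum w_\sigma\Bigl(\frac{\delta_\sigma}4-g\log2\pi\Bigr).
\end{split}
\end{equation}
Modulo torsion, $R^1\pi_*\LL$ is dual to $\pi_*(\omega-\LL)$. So Lemma~\ref{lem:faltings} gives
\begin{align*}
2\chi={}&2\deg_N\pi_*\LL+2\deg_N\pi_*(\omega-\LL)-2\sum w_vt_v-(k^2-a-b)I\\
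&+\sum w_\sigma\Bigl(\int\vartheta\,d\nu_\sigma^{a+b}+\frac{\delta_\sigma}4-g\log2\pi\Bigr).
\end{align*}
Substitute this into \eqref{eq:square}, and express the two degrees in terms of $q$. The terms in $\LL\cdot\HH$ and in $\delta_\sigma/4-g\log2\pi$ cancel. The terms in $\omega\cdot\HH$ and $I$ add up to $-(a+b)\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
By Lemma~\ref{lem:round}, we can choose $\LL$ with $\EE_v(\MM)\le\delta_v/4$ for every $v$. In Proposition~\ref{prop:identity} the sum over $v$ is then non-negative, and each integral is at most $\vartheta_\sigma$. Now apply Lemma~\ref{lem:small} to $\LL$ and to $\omega-\LL$.
\end{proof}

\section{Refined bounds}\label{sec:refined}

\begin{proposition}\label{prop:invariants}
We have
\begin{align*}
\kappa&\le\beta+2\ell,&\beta&\le(2-2/n)h(F)+\ell,\\
\lambda^+&\le g(\beta+4\ell),&\lambda^+&\le g(h(F)+5\ell).
\end{align*}
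\end{proposition}
\begin{proof}
Taking $s=dx$ in \eqref{eq:LH} gives
\begin{equation}\label{eq:beta}
\tfrac1n\omega\cdot\HH=\beta-\sum w_\sigma\int\log\norm{dx}\,d\nu_\sigma .
\end{equation}
The first inequality now follows from Lemma~\ref{lem:green}.

Mahler \cite{Mah} bounds the discriminant of a polynomial of degree $n$ by $n^n$ times the $(2n-2)$th power of its Mahler measure. Hence $m_\sigma(\Delta_F)\le(2n-2)m_\sigma(F)+n\log n$. By Lemma~\ref{lem:plane}(a),
\[
n\beta\le\sum w_\sigma m_\sigma(\Delta_F)+(2n-2)\sum w_vm_v(F)\le(2n-2)h(F)+n\ell .
\]
This is the second inequality.

Choose an orthonormal basis $(\eta_i)$ at each $\sigma$. By Lemma~\ref{lem:small} and \eqref{eq:beta},
\[
0\le q(\omega)=g\beta-\lambda+\sum w_\sigma\int\log\abs{\det((\eta_i/dx)(P_j))}\,d\nu_\sigma^g .
\]
The third inequality follows from the first part of Corollary~\ref{cor:theta}.

Finally, let $\eta_1,\dots,\eta_g$ be a $K$-basis of $H^0(C,\Omega^1)$, let $\eta=\bigwedge\eta_i$, and let $G=\det(A_{\eta_i}(X_j,T_j))$. The polynomial $G$ is non-zero, because the $A_{\eta_i}$ are linearly independent. A change of basis multiplies $G$ and $\eta$ by the same scalar. Write $\ord_v(\eta)$ for the order of $\eta$ in $\det\pi_*\omega$. Lemma~\ref{lem:plane}(b) and Corollary~\ref{cor:theta} then give
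\begin{align*}
m_v(G)&\le g\,m_v(F)-\ord_v(\eta),\\
m_\sigma(G)&\le g\,m_\sigma(F)+\log\norm\eta_{2,\sigma}-\vartheta_\sigma+5g\ell .
\end{align*}
Summing with weights, we find $0\le h(G)\le g\,h(F)-\lambda^++5g\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c_1=g(h(F)+5\ell)$ and $c_2=(2-2/n)h(F)+3\ell$, so that $\lambda^+\le c_1$ and $\kappa\le c_2$. In degree $g$ we have $a\ge1$ and $b=a-1$. Theorem~\ref{thm:first} gives
\[
a\cdot\tfrac2n\hd(L)\le\hnt(L-\xi_g)+c_1+(2a-1)c_2 .
\]
If $a=1$, this is the claim. If $a\ge2$, then $g\ge2$, so $c_2\le c_1$. The right side is then at most $a(\hnt(L-\xi_g)+c_1+c_2)$.
\end{proof}

There is also a bound that depends only on the branch points of $x$.

\begin{corollary}\label{cor:branch}
Every class $L$ of degree $g$ on $C_{\overline K}$ satisfies
\[
\tfrac2n\hd(L)\le\hnt(L-\xi_g)+(g+1)\beta+(4g+2)\ell .
\]
Here $\beta=\hd(R)/n$ if $\operatorname{char}K>n$, and $\beta\le\hd(R)/n+\log\operatorname{lcm}(1,\dots,n)$ if $K$ is a number field.
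\end{corollary}
\begin{proof}
Repeat the last proof with $g(\beta+4\ell)$ and $\beta+2\ell$ in place of $c_1$ and $c_2$. The bounds on $\beta$ follow from Lemma~\ref{lem:plane}(c).
\end{proof}

For $y^2=f(x)$ we have $\hd(R)=h(f)$, which gives \eqref{eq:hyp}.

We turn to the search for points, over the original field $K$. Suppose that $C$ has a rational point $O$. For $p\in J(K)$, let $d\le g$ be minimal such that $p+dO$ is effective. Then $h^0(p+dO)=1$, so $p=[D-dO]$ for a unique effective divisor $D$, and $D$ is defined over $K$.

\begin{corollary}\label{cor:search}
Let $c_1,c_2$ be as in the proof of Theorem~\ref{thm:main}. If $\hnt(p)\le B$, then
\[
\hd(D)\le B_d:=\frac n2\Bigl(\bigl(B^{1/2}+\hnt(dO-\xi_d)^{1/2}\bigr)^2+c_1+(g-d+1)c_2\Bigr).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:first} with $a=1$ and $b=g-d$, and the triangle inequality for $\hnt^{1/2}$.
\end{proof}

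Thus $D$ lies over $\infty$ and the zeros of a monic polynomial in $K[X]$ of degree at most $d$ and height at most $B_d$. There are finitely many such polynomials, and they can be listed. The term $\hnt(dO-\xi_d)$ vanishes when $H\sim nO$ and $K_C\sim(2g-2)O$, as in \cite{Hol}.

\section{The best constant for a given curve}\label{sec:best}

Recall the local constants of Definitions~\ref{df:eps} and~\ref{df:arch}.

\begin{theorem}\label{thm:exact}
For every $C$ and $x$,
\[
c(C,x)=\lambda+\kappa-\sum_vw_v\epsilon_v-\sum_\sigma w_\sigma\epsilon_\sigma .
\]
The supremum is approached by classes $L$ with $\hd(L)$ arbitrarily large.
\end{theorem}

The last sentence implies Theorem~\ref{thm:sharp}(a). As in Bruin's treatment of elliptic curves \cite{Bru}, we look for a point that is nearly extremal at every place. For $g\ge2$ this imposes a condition at each place of good reduction as well.

Let $U$ be the variety of non-special effective divisors of degree $g$. It is an open subset of $\Pic^g$. The complement consists of the classes $K_C-E$ with $E$ effective of degree $g-2$, so it has codimension at least 2.

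\begin{lemma}\label{lem:approx}
For every place $v$ of $K$, Archimedean or not, let $\Omega_v\subset U(\overline{K_v})$ be non-empty, open and Galois-stable. Suppose that for almost all $v$ it is the set of divisors with non-special reduction. Then some $D\in U(\overline K)$ has all its conjugates in $\Omega_v$, for every $v$.
\end{lemma}
\begin{proof}
We use a consequence of Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB2}. Given a smooth, geometrically irreducible, quasi-projective variety over a global field, and non-empty Galois-stable open sets of local points at finitely many places, there is an algebraic point whose conjugates all lie in these sets. (The theorem is stated for points over finite Galois extensions of $K_v$; such points are dense, by smoothness.)

Choose $D_1$ satisfying the conditions at the finitely many exceptional places. It fails the conditions at only finitely many other places. Choose $D_2$ satisfying them there. There is a complete irreducible curve $Z\subset U_{\overline K}$ through $D_1$ and $D_2$. Indeed, for $g=1$ take $Z=U$. For $g\ge2$, blow up these points in $\Pic^g$ and intersect $g-1$ general very ample divisors; the intersection meets the exceptional divisors and misses the complement of $U$.

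Extend $K$ so that the normalisation $\tilde Z$ of $Z$ is defined and smooth over $K$. At every place, the preimage of $\Omega_v$ in $\tilde Z$ is non-empty, since it contains a point over $D_1$ or $D_2$. Since $Z$ is complete and lies in $U$, this preimage is all of $\tilde Z(\overline{K_v})$ for almost all $v$. Apply Moret-Bailly's theorem to $\tilde Z$ at the remaining places.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $c'$ for the right side. Let $L$ be non-special, so that $a=1$ and $b=0$. Choose $\LL$ as in Lemma~\ref{lem:break}(a) at every $v$. Then Proposition~\ref{prop:identity} and Lemmas~\ref{lem:break}(b) and~\ref{lem:small} give $\frac2n\hd(L)-\hnt(L-\xi_g)\le c'$.

Conversely, fix $\varepsilon>0$. Extend $K$ so that it has no real places, and so that there are interior break divisors $W_v$ with $\sum w_v\epsilon_v(W_v)\le\sum w_v\epsilon_v+\varepsilon$. Here $W_v=0$ if $\cc_v$ is smooth. Let $\Omega_v$ be the set of divisors adapted to $W_v$. It is open and Galois-stable, it is non-empty by Hensel's lemma, and it lies in $U$ by Lemma~\ref{lem:break}(c).

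Let $\Omega_\sigma$ be the set of $D\in U(\CC)$ with $\int\vartheta(D-P)\,d\nu_\sigma(P)>-\epsilon_\sigma-\varepsilon$. By \eqref{eq:fay}, this integral equals $\vartheta(D-P_0)-2\gr(D,P_0)+2u(D)$ for any $P_0$ outside $D$. It is therefore continuous in $D$, and $\Omega_\sigma$ is open.

Take $D$ from Lemma~\ref{lem:approx}, extend $K$ so that $D$ is rational, and put $\LL=\oo(\overline D)$. Then $t_v=0$ for all $v$ by Lemma~\ref{lem:break}(c), and $q(\LL)=\hd(D)/n$. Proposition~\ref{prop:identity} gives
\[
\tfrac2n\hd(D)-\hnt(D-\xi_g)\ge c'-2\varepsilon .
\]

To make $\hd(D)$ large, choose one $v$ with $\cc_v$ smooth. Shrink $\Omega_v$ by requiring that $D$ contain a point where $x$ is finite and $v$-adically large. The set remains non-empty, because every point of a curve of positive genus lies in a non-special effective divisor of degree $g$.
\end{proof}

\section{Worked examples}\label{sec:examples}

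Suppose that at $v$ the function $x$ extends to a semistable model with geometrically integral fibre, and take $\cc$ there to be its minimal desingularisation. Then $\Gamma$ is a bouquet of circles at a vertex $Y_0$, and $\nu_v=Y_0$. If there are $j$ circles, then $\frac12K_\Gamma+\nu_v=jY_0$. The sum $W$ of the midpoints of the circles has $\EE(W-jY_0)=\delta_v/4$. Hence
\begin{equation}\label{eq:bouquet}
\epsilon_v\le0 .
\end{equation}

\subsection{Curves in a general pencil}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
In the projective space over $\zz$ of forms of bidegree $(m,n)$, let $\mathcal G$ be the open set of geometrically integral curves with at worst nodes. Its complement has codimension at least 2 in every fibre. Indeed, the forms with a proper factor of bidegree $(i,j)$ have codimension $i(n-j)+j(m-i)\ge2$. Also $\oo(m,n)$ generates 2-jets, so a singularity worse than a node at a given point imposes four conditions.

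Extending $K$ if necessary, choose a smooth form $F_0$ with $\partial F_0/\partial T\ne0$. It reduces into $\mathcal G$ outside a finite set $S_1\subset M^0$. After a further extension, choose $F_1$ that reduces into $\mathcal G$ at $S_1$ and is general enough that the line through $F_0$ and $F_1$ lies in $\mathcal G_K$. Outside a finite set $S_2\supset S_1$, the whole line reduces into $\mathcal G$.

By weak approximation, there are infinitely many $t\in K$ that are close to $\infty$ at $S_1$, and close to $0$ at $S_2\setminus S_1$ and at $M^\infty$. For these $t$, the form $F=F_0+tF_1$ reduces into $\mathcal G$ at every $v$. All but finitely many of these forms are smooth with $x$ separable, and $h(F)\to\infty$ by Northcott's theorem. So \eqref{eq:bouquet} holds at every $v$.

By adjunction, the differentials $\eta_{ij}=x^iy^jdx/F_T$ with $0\le i\le m-2$ and $0\le j\le n-2$ form a basis of $\pi_*\omega$ at $v$, once $F$ is scaled so that $m_v(F)=0$. Therefore
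\[
\lambda=g\sum w_vm_v(F)-\sum w_\sigma\log\norm{\textstyle\bigwedge\eta_{ij}}_{2,\sigma}.
\]
Let $H_y$ be the polar divisor of $y$, and let $f_n(X)$ be the coefficient of $T^n$ in $F$. The differential $\eta_{00}$ has divisor $(m-2)H+(n-2)H_y$ on $C$, and order $m_v(F)$ along $Y_0$. We have $\hd(H_y)=h(f_n)$, and $m_v(f_n)=m_v(F)$ because the fibres are integral. By \eqref{eq:LH},
\[
\frac{\omega\cdot\HH}n=\Bigl(2-\frac2n\Bigr)\sum w_vm_v(F)+\sum w_\sigma\Bigl(\frac{n-2}nm_\sigma(f_n)-\int\log\norm{\eta_{00}}\,d\nu_\sigma\Bigr).
\]

At each $\sigma$, the form $F$ stays in a small compact neighbourhood of $F_0$. There $m_\sigma(F)$, $m_\sigma(f_n)$, $\log\norm{\bigwedge\eta_{ij}}_2$ and $\sup\norm{\eta_{00}}$ are bounded, by continuity. Moreover $I_\sigma\ge0$. By Fubini's theorem, $-\epsilon_\sigma$ is at least the Haar mean of $\vartheta$, which is a locally bounded function of the period matrix. Theorem~\ref{thm:exact} now gives $c(C,x)\ge(g+2-2/n)h(F)-O(1)$, with no error term if $M^\infty$ is empty. Theorem~\ref{thm:main} gives the opposite inequality.
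\end{proof}

\subsection{Curves of small height and large genus}
\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
Put $k=2g+2$ and $f=X^k-X-1$. The coefficients of $F=T^2-f$ have Euclidean norm 2, so $h(F)\le\log2$. The discriminant of $f$ has absolute value $\Delta=k^k+(k-1)^{k-1}$, which is prime to $k(k-1)$. We have $Xf'-kf=(k-1)X+k$ and $f''=k(k-1)X^{k-2}$. So at each $v\mid\Delta$ exactly two roots of $f$ collide. The fibre of the Weierstrass model is then integral with one node, $\delta_v=\ord_v\Delta$, and \eqref{eq:bouquet} holds.

Let $D$ be a sum of $g$ distinct Weierstrass points. It is non-special, and $\hnt(D-\xi_g)=0$. Let $S_D$ be the set of $v\mid\Delta$ at which $D$ contains neither colliding point. Take $\LL=\oo(\overline D)$ at these places, and choose $\LL$ as in Lemma~\ref{lem:break}(a) elsewhere. For $v\in S_D$ the multidegree of $\MM$ is zero, so the term at $v$ in Proposition~\ref{prop:identity} is at least $\delta_v/4\ge\epsilon_v+\delta_v/4$. At every other place it is at least $\epsilon_v$ or $\epsilon_\sigma$, and $q(\LL)\ge0$. By Theorem~\ref{thm:exact},
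\[
c(C,x)\ge\frac14\sum_{v\in S_D}w_v\ord_v\Delta .
\]
A given $v\mid\Delta$ lies in $S_D$ for a proportion $\frac{g+2}{4g+2}>\frac14$ of the choices of $D$. Averaging over $D$ gives $c(C,x)\ge\frac1{16}\log\Delta\ge\frac1{16}k\log k$.
\end{proof}

\subsection{The curves considered by Holmes}
\begin{proposition}
Let $p\nmid2(2g+1)$, and let $C$ be the curve $y^2=x^{2g+1}+t$ over $\mathbb F_p(t)$. Every reduced divisor $D$ of degree $d\le g$ on $C_{\overline K}$ satisfies
\[
\hd(D)\le\frac{\hnt(D-d\infty)}{g+1-d}+\frac12\log p .
\]
Moreover $c(C,x)=\frac g{2g+1}\log p$.
\end{proposition}
\begin{proof}
The curve becomes constant over a finite extension, so $\lambda^+=\lambda=0$. By Corollary~\ref{cor:branch} and \eqref{eq:beta}, $\kappa=\beta=\frac12\log p$. For the class of $D$ we have $a=1$ and $b=g-d$. Every member of $\abs{K_C-D}$ contains the image of $D$ under the hyperelliptic involution. The inequality now follows from Theorem~\ref{thm:first}.

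We can take $\cc$ smooth away from $t=0$ and $t=\infty$. Over $t=0$, the graph $\Gamma$ is a path from the component $Y'$ of genus $g$ to a component $Y$ with $n_Y=2$. Then $-\frac12K_\Gamma-\nu_v=\frac12(Y'-Y)$, so $\epsilon_v=0$. Over $t=\infty$, the graph is a path with the component of genus $g$ in the middle, and with $n_Y=1$ at both ends. Its length is $2\ord_v(1/t)/(2g+1)$. Here $\frac12K_\Gamma+\nu_v=0$, so $\epsilon_v=\delta_v/4$. Theorem~\ref{thm:exact} gives
\[
c(C,x)=\Bigl(\frac12-\frac1{4g+2}\Bigr)\log p=\frac g{2g+1}\log p.\qedhere
\]
\end{proof}

\end{document}
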